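# The exact metric order of the discrepancy of Kronecker–Halton sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofer proved that digital Kronecker–Halton sequences with one Kronecker and $t$ Halton coordinates satisfy $ND_N\ll(\log N)^{t+1+\epsilon}$ for almost every parameter, and $ND_N\ll N^{1/2}(\log N)^{t+1}$ for every badly approximable parameter. We replace the first bound by an exact convergence–divergence criterion and remove all logarithms from the second. Both results extend to any number of Kronecker coordinates and to the classical sequences over $\mathbb R$.

## 1. Results

We treat two settings together.

* **Digital:** $R=\mathbb F_q[X]$, $\mathbb K=\mathbb F_q((X^{-1}))$, $|x|=q^{\deg x}$ and $U=\{|x|<1\}$. Identify $\mathbb F_q$ with $\{0,\dots,q-1\}$, matching $0$ with $0$. Identify integers $n\ge0$ with polynomials through their base-$q$ digits. Let $\iota:U\to[0,1]$ be evaluation at $X=q$.
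* **Classical:** $R=\mathbb Z$, $\mathbb K=\mathbb R$, $U=[0,1)$, and $\iota$ is the identity.

Fix $s\ge1$ and $t\ge0$, and put $d=s+t$. Fix pairwise coprime bases $b_1,\dots,b_t$, which are monic nonconstant polynomials or integers $\ge2$, respectively. If $n=\sum a_ib^i$ in base $b$, put $\operatorname{rad}_b(n)=\sum a_i|b|^{-i-1}$, reading each digit as an integer in $[0,|b|)$. For $L\in\mathbb K^s$ with irrational coordinates, the Kronecker–Halton sequence is
$$z_n=\big(\iota\{nL_1\},\dots,\iota\{nL_s\},\operatorname{rad}_{b_1}(n),\dots,\operatorname{rad}_{b_t}(n)\big)\in[0,1)^d .$$
Let $D_N$ be the discrepancy of $z_0,\dots,z_{N-1}$ with respect to axis-parallel boxes, and put
$$\Delta(N)=\max_{1\le n\le N}nD_n.$$
Probabilities and "almost every" refer to Haar measure on $L\in U^s$.

### Previously known results

The best almost-everywhere results known to me are the following (see also the surveys in [H2] and [L3]).

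* **Digital, $s=1$, $t\ge1$:** $ND_N\ll(\log N)^{d+\epsilon}$, by Hofer [H1, Theorem 4].
* **Digital, $t=0$:** $ND_N\ll(\log N)^d(\log\log N)^{2+\epsilon}$, by Larcher [L1]. Also $ND_N\gg(\log N)^d\log\log N$ infinitely often, by Larcher and Pillichshammer [LP].
* **Classical, $t\ge1$:** $ND_N\ll(\log N)^{d+\epsilon}$, by Larcher [L2]. In [L3] a sharp lower bound is described as out of reach, and a case with $s=t=1$ is posed as an open problem.
* **Classical, $t=0$:** Beck [Be] proved the criterion in Theorem 1(a) below.

For $s=1$ and badly approximable $L$, the known bounds are $ND_N\ll N^{1/2}(\log N)^{t+1}$ in the digital setting [H1, Theorem 2] and $ND_N\ll N^{1/2}(\log N)^t$ in the classical setting [DHL]. Both papers give examples with $ND_N\gg N^{1/2}$ infinitely often; the one in [H1] has $q=2$ and $b_1=X$. Certain special digital sequences with $s=t=1$ have low discrepancy [Ro, H2], but their parameters form a null set.

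### New results

**Theorem 1.** In both settings, for all $s\ge1$ and $t\ge0$, the following hold.

(a) Let $\varphi:[0,\infty)\to(0,\infty)$ be nondecreasing. For almost every $L$,
$$\limsup_{N\to\infty}\frac{ND_N}{(\log N)^d\,\varphi(\log\log N)}=\begin{cases}0&\text{if }\sum_n1/\varphi(n)<\infty,\\ \infty&\text{if }\sum_n1/\varphi(n)=\infty.\end{cases}$$

(b) There are constants $c,C>0$ such that, for all large $N$,
$$\mathbb P\big(\Delta(N)>y(\log N)^d\big)\ll 1/y\qquad(y\ge C\log\log N),$$
$$\mathbb P\big(\Delta(N)<c(\log N)^d\log\log N\big)\ll(\log N)^{-c}.$$

(c) There are constants $c,C>0$ such that, for almost every $L$,
$$c\le\liminf_{N\to\infty}\frac{\Delta(N)}{(\log N)^d\log\log N}\le C .$$

Thus the factor $(\log N)^\epsilon$ in [H1] and [L2], and the factor $(\log\log N)^{2+\epsilon}$ in [L1], can all be replaced by $(\log\log N)^{1+\epsilon}$, and this fails for $\epsilon=0$. The case $d=1$ belongs to the metric theory of continued fractions. For $d\ge2$, the lower bounds in (b) and (c) appear to be new even for classical Kronecker sequences.

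**Theorem 2.** In both settings, suppose that for some $c>0$ and $\omega\ge1$,
$$\|k\cdot L\|\ge c|k|^{-\omega}\qquad(0\ne k\in R^s),\tag{1}$$
where $|k|=\max|k_i|$ and $\|\cdot\|$ is the distance to $R$. Then
$$ND_N\ll N^{\omega/(\omega+1)}.$$
In particular, if $s=1$ and $L$ is badly approximable, then $ND_N\ll\sqrt N$ for every $t$.

In the digital setting with $t\ge1$ and $\omega=s$, the bound is best possible for every choice of bases if $s=1$, or if $s+1$ is a power of the characteristic.

**Sources of ideas.** Section 3 is in the spirit of Niederreiter's covering argument for nets and of the dual-lattice bounds of Skriganov [Sk] and Bykovskii [By]. Section 4 uses Roth's empty boxes and Halász's Riesz product [Ha]. Section 5 combines an overlap estimate of Duffin–Schaeffer type with truncation as in Diamond and Vaaler [DV]. The divergence argument is related to the metric theory of the mixed Littlewood problem [BHV].

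## 2. Notation

Implied constants depend only on $q$, $s$ and the bases, and in Section 7 also on $c$ and $\omega$.

Give $\mathbb K$ the Haar measure in which $U$ has measure $1$, and put $\mathbb T=\mathbb K/R$. The ball $\{|x|\le r\}$ has measure $\asymp r$. For $r\ge1$ it contains $\asymp r$ elements of $R$.

Classically, let $e(x)=\exp(2\pi ix)$. Digitally, let $e(x)$ be a fixed nontrivial additive character of $\mathbb F_q$ applied to the coefficient of $X^{-1}$ in $x$. The characters of $\mathbb T$ are $x\mapsto e(kx)$ with $k\in R$. Those of $R/BR$ are $n\mapsto e(n\eta)$ with $\eta\in B^{-1}R/R$.

Put $b=b_1\cdots b_t$ and $\mathcal B=\{b_1^{l_1}\cdots b_t^{l_t}:l_j\ge0\}$. For $B=\prod b_j^{l_j}$ and $k\in R^s$ define
$$H_i=\max(1,|k_i|)\quad(1\le i\le s),\qquad H_{s+j}=|b_j|^{l_j},$$
$$\Pi(k)=H_1\cdots H_s,\qquad H=H_1\cdots H_d=|B|\,\Pi(k).$$

A **triple** is $\tau=(B,k,P)$ with $B\in\mathcal B$, $0\ne k\in R^s$ and $P\in R$. Put
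$$\rho(\tau)=\Pi(k)\,|Bk\cdot L-P|,\qquad \langle\tau\rangle=|B|\,\Pi(k)\,|k|.$$
We call $\langle\tau\rangle$ the **size** of $\tau$, or of the pair $(B,k)$.

A **frequency** is $\xi=(k,\eta)\in R^s\times\mathbb T$ such that $B\eta=0$ for some $B\in\mathcal B$. The least such $B$ is written $B(\eta)=\prod b_j^{l_j(\eta)}$. The heights $H_i(\xi)$ and $H(\xi)$ are those of $(B(\eta),k)$. Put $\theta(\xi)=k\cdot L+\eta$.

For $a=(a_0,\dots,a_d)\in\mathbb N_0^{d+1}$ write $\bar a=\sum a_i$.

## 3. A deterministic upper bound

Let $N\ge4$ and define $M$ by $2^{M+1}\le N<2^{M+2}$. Let $Z(a)$ be the number of nonzero frequencies satisfying
$$H_i(\xi)\le2^{a_i+1}\quad(1\le i\le d),\qquad \|\theta(\xi)\|\le 2^{a_0+1}/N .$$

**Proposition 3.** $\displaystyle \Delta(N)\ll M^d+\sum_{\bar a\le M}2^{M-\bar a}Z(a)$.

*Proof.* It suffices to treat an anchored box $\prod[0,\beta_i)$ and the first $N'\le N$ points.

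Let $G_0=R$ with counting measure. Let $G_i=\mathbb T$ for $1\le i\le s$, and let $G_{s+j}$ be the $b_j$-adic completion of $R$, each with Haar probability measure. The maps $\iota$ and $\operatorname{rad}_{b_j}$ give measure-preserving maps $G_i\to[0,1]$. Let $f_i$ be the pullback of $\mathbf 1_{[0,\beta_i)}$, and let $f_0$ be the indicator of $\{0,\dots,N'-1\}$. For a function $F$ on $\prod G_i$ put
$$\mathcal E(F)=\sum_{n\in R}F(n,nL_1,\dots,nL_s,n,\dots,n)-\int F .$$
We must bound $\mathcal E(\prod f_i)$.

*One-dimensional approximations.* For $i\ge1$, say that a function on $G_i$ has *level $a$* if it is a linear combination of characters with $H_i\le2^a$. A summable function $F$ on $G_0$ has level $a$ if $\sum_nF(n)e(n\theta)=0$ whenever $\|\theta\|>2^a/N$.

For $0\le a\le M+1$ there are functions $u_{i,a}\le f_i\le v_{i,a}$ of level $a$ with
$$\int(v_{i,a}-u_{i,a})\ll 2^{-a}\quad(i\ge1),\qquad \int(v_{0,a}-u_{0,a})\ll N2^{-a}.\tag{2}$$
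For the Halton coordinates and all digital coordinates, use the cosets of the following subgroups:

* $b_j^lG_{s+j}$, with $l$ maximal such that $|b_j|^l\le2^a$;
* $\{\|x\|<q^{-l}\}\subset\mathbb T$, with $l$ maximal such that $q^l\le2^a$;
* $\{|n|<q^l\}\subset G_0$, with $l$ minimal such that $q^l\ge N2^{-a}$.

These cosets correspond to intervals, and $f_i$ is nonconstant on at most one of them. Take $u_{i,a}$ and $v_{i,a}$ to be the minimum and maximum of $f_i$ on each coset.

For the remaining classical coordinates, use Selberg's functions [Va]. For every bounded interval $I$ and $\delta>0$ there are continuous $S^-\le\mathbf 1_I\le S^+$, decaying like $x^{-2}$, whose Fourier transforms vanish outside $(-\delta,\delta)$ and which satisfy $\int(S^+-S^-)=2/\delta$. For $\mathbb T$, periodize them, with $\delta=2^a$. For $G_0$, restrict them to $\mathbb Z$, with $\delta=2^a/N\le1$. Poisson summation gives the level and (2).

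We may replace $u_{i,0}$ by $0$ without affecting (2).

*Decomposition.* For $0\le a\le M$ put
$$p_{i,a}=u_{i,a+1}-u_{i,a},\qquad r_{i,a}=f_i-u_{i,a},\qquad m_{i,a}=(v_{i,a}-u_{i,a})+(v_{i,a+1}-u_{i,a+1}).$$
Then $|p_{i,a}|,|r_{i,a}|\le m_{i,a}$, and $f_i=\sum_{a<A}p_{i,a}+r_{i,A}$ for $0\le A\le M$.

Apply this identity successively for $i=0,\dots,d$, with $A=M-a_0-\dots-a_{i-1}$. Stop expanding a term as soon as it contains a remainder, and write its later factors as $f_j=r_{j,0}$. This gives the pointwise bound
$$\Big|\prod_if_i-\sum_{\bar a<M}\prod_ip_{i,a_i}\Big|\le\sum_{\bar a=M}\prod_im_{i,a_i}.\tag{3}$$

Let $F$ be one of the products indexed by $a$ in (3). Its $i$th factor has level $a_i+1$, and $\int|F|\ll2^{M-\bar a}$. Expand the factors with $i\ge1$ in characters and sum over $n$. The zero frequency gives $\int F$. Any other frequency contributes only if it is counted by $Z(a)$, and then contributes at most $\int|F|$. Hence $|\mathcal E(F)|\ll2^{M-\bar a}Z(a)$.

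Each product $F$ on the right of (3) therefore adds at most $2\int F+|\mathcal E(F)|\ll1+Z(a)$ to the error. There are $O(M^d)$ such products, and the proposition follows. ∎

**Corollary 4.** For large $N$,
$$\Delta(N)\ll(\log N)^d+\sum_{\langle\tau\rangle\le N^3,\ \rho(\tau)\le2^d}\frac1{\rho(\tau)}.$$

*Proof.* A frequency counted by some $Z(a)$ with $\bar a\le M$ has $H\ll N$ and $H\|\theta\|\le2^d$. Summing $d+1$ geometric series shows that its total weight in Proposition 3 is $\ll1/(H\|\theta\|)$.

If $k=0$, then $H\|\theta\|\ge1$ and there are $O(1)$ such frequencies for each $B(\eta)$. These contribute $O((\log N)^t)$.

If $k\ne0$, put $B=B(\eta)$ and choose $P$ with $-P/B\equiv\eta$ and $|k\cdot L-P/B|=\|\theta\|$. This maps frequencies injectively to triples with $\rho=H\|\theta\|$ and size at most $H^2\le N^3$. ∎

## 4. A deterministic lower bound

**Proposition 5.** There is a constant $C_0$ with the following property. Let $\tau_1,\dots,\tau_J$ be triples and let $w_1,\dots,w_J\ge1$ satisfy
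$$\rho(\tau_\nu)\le1/w_\nu,\qquad H_0(\tau_\nu):=\frac N{w_\nu H(\tau_\nu)}\ge1.$$
Suppose that $|\log_2H_i(\tau_\nu)-\log_2H_i(\tau_\mu)|\ge J+C_0$ for all $\nu\ne\mu$ and $0\le i\le d$. Then
$$\Delta(N)\gg w_1+\dots+w_J.$$

*Proof.* Let $\mathcal P=\{(n/N,z_n):0\le n<N\}\subset[0,1)^{d+1}$, and put
$$\mathcal D(x)=Nx_0\cdots x_d-\#\big(\mathcal P\cap\textstyle\prod[0,x_i)\big).$$
Then $\|\mathcal D\|_\infty\le\Delta(N)+1\ll\Delta(N)$. A dyadic box has *shape $a$* if its sides are $2^{-a_i}$.

*Step 1: one triple forces many empty boxes.* Fix one triple and drop the index $\nu$. Put $\theta=k\cdot L-P/B$, so that $|\theta|\le1/(wH)$. Write $-P/B\equiv\sum_j\eta_j$ in $\mathbb T$ with $b_j^{l_j}\eta_j=0$.

There are functions $\chi_0,\dots,\chi_d$ of modulus $1$ on $[0,1)$ such that
$$\chi_0(n/N)=e(-n\theta),\qquad\chi_i(z_{n,i})=e(nk_iL_i),\qquad\chi_{s+j}(z_{n,s+j})=e(n\eta_j),$$
and each $\chi_i$ is either $O(H_i)$-Lipschitz or a step function with $O(H_i)$ jumps. They are obtained as follows.

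* The value $e(n\eta_j)$ depends only on the first $l_j$ digits of $z_{n,s+j}$.
* Classically, take $\chi_0(x)=e(-N\theta x)$ and $\chi_i(x)=e(k_ix)$.
* Digitally, $e(k_ix)$ depends only on the first $\deg k_i+1$ digits of $x$. Also $e(n\theta)$ does not depend on the digits $n_r$ of $n$ with $q^{r+1}<wH$, so it is constant on blocks of at least $wH/q$ consecutive integers.

The product $\Phi(x)=\prod\chi_i(x_i)$ equals $1$ on $\mathcal P$. It has integral $0$ because $k\ne0$. Hence $\{\operatorname{Re}\Phi\le1/2\}$ has measure at least $1/3$.

Put $a_i=\lceil\log_2H_i\rceil+C$ with a large integer constant $C$. The boxes of shape $a$ whose closure meets a jump have total measure at most $1/6$. On every other box, $\Phi$ varies by less than $1/2$. So at least one sixth of the boxes of shape $a$ contain no point of $\mathcal P$. Note also that $N2^{-\bar a}\asymp w$.

*Step 2: the Riesz product.* For a dyadic box $I$, let $h_I$ be the product of the Haar functions of its sides, each equal to $-1$ on the left half and $+1$ on the right half. The volume term of $\mathcal D$ contributes $4^{-d-1}N\operatorname{vol}(I)^2$ to $\int\mathcal Dh_I$. A point of $\mathcal P$ contributes nothing unless it lies in $I$, and then at most $\operatorname{vol}(I)$ in absolute value. Therefore, for every shape $a$,
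$$\sum_{I\text{ of shape }a}\Big|\int\mathcal Dh_I\Big|\le2N2^{-\bar a}.\tag{4}$$

Let $a^\nu$ be the shape attached to $\tau_\nu$. Let $F_\nu$ be the sum of $h_I$ over the empty boxes of that shape. By Step 1, $\int\mathcal DF_\nu\gg w_\nu$.

The shapes differ in every coordinate. Hence a product of two or more distinct $F_\nu$ is a combination, with coefficients $0,\pm1$, of the $h_I$ whose shape is the coordinatewise maximum of the shapes involved. Such a product has integral zero. By (4) and the separation hypothesis, its integral against $\mathcal D$ is $O(2^{-J-C_0}\max w_\nu)$.

Thus $\Psi=\prod(1+F_\nu)$ is nonnegative with integral $1$. For some constant $c>0$,
$$2\|\mathcal D\|_\infty\ge\int\mathcal D\,(\Psi-1)\ge c\sum w_\nu-O(2^{-C_0}\max w_\nu).$$
Taking $C_0$ large completes the proof. ∎

## 5. Moment estimates

For measurable $F:[0,\infty)\to[0,\infty]$ put $I(F)=\int_{\mathbb K}F(|x|)\,dx$. For $k\neq0$, the variable $Bk\cdot L$ is uniform modulo $R$. Hence
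$$\mathbb E\sum_{P\in R}F(\rho(B,k,P))=\frac{I(F)}{\Pi(k)}.\tag{5}$$
Call two triples **proportional** if their vectors $(Bk,P)\in R^{s+1}$ are proportional. It is important that the next inequality has constant exactly $1$.

**Lemma 6.** Let $F,F'\ge0$ be bounded, nonincreasing and of bounded support. Fix $(B,k)$ and $(B',k')$. Then
$$\mathbb E\sum_{P,P'}F(\rho(B,k,P))\,F'(\rho(B',k',P'))\le\frac{I(F)\,I(F')}{\Pi(k)\,\Pi(k')},$$
where the sum is over those $P,P'$ for which the two triples are not proportional.

*Proof.* Put $f(x)=F(\Pi(k)|x|)$ and $f'(x)=F'(\Pi(k')|x|)$. The claimed bound is $\int f\int f'$.

If $k,k'$ are linearly independent, then $L\mapsto(Bk\cdot L,B'k'\cdot L)$ is a surjective homomorphism $\mathbb T^s\to\mathbb T^2$, and equality holds.

Otherwise write $Bk=gu$ and $B'k'=g'u$ with $u\in R^s$ and coprime $g,g'\in R$. The variable $\alpha=u\cdot L$ is uniform modulo $R$. Non-proportionality means that $j=g'P-gP'\ne0$. For each $j$, the solutions $(P,P')$ form one coset of $R\cdot(g,g')$. Unfolding the integral over $\alpha$ shows that the expectation equals
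$$\sum_{0\ne j\in R}\Gamma(j),\qquad\text{where}\quad\Gamma(y)=\int_{\mathbb K}f(gx)\,f'(g'x+y/g)\,dx .$$

We have $\int\Gamma=\int f\int f'$. Moreover $\Gamma$ is a nonincreasing function of $|y|$. This is clear when $f,f'$ are indicators of balls centred at $0$, and follows in general by superposition.

Digitally, $\Gamma(j)=\int_{j+U}\Gamma$ for $j\ne0$. Classically, $\Gamma(j)$ is at most the integral of $\Gamma$ over the unit interval adjacent to $j$ on the side of $0$. In both cases $\sum_{j\ne0}\Gamma(j)\le\int\Gamma$. ∎

Call a pair $(B,k)$ with $k\neq0$, or a triple, **reduced** if $\gcd(k_1,\dots,k_s,b)=1$. A **line** is a proportionality class of reduced triples.

Every line $\ell$ has a *least triple* $\tau_\ell=(B_0,k_0,P_0)$ such that its members are exactly
$$(B'B_0,\ hk_0,\ B'hP_0),\qquad B'\in\mathcal B,\quad 0\ne h\in R,\quad\gcd(h,b)=1.$$
To see this, write the primitive vector in the direction of $\ell$ as $(mu,p)$, with $u\in R^s$ primitive. Members of $\ell$ correspond to pairs $(B,h'u)$ with $\gcd(h',b)=1$ and $m\mid Bh'$. Write $m=m_1m_2$, where $m_1$ divides a power of $b$ and $m_2$ is coprime to $b$. The divisibility condition becomes $m_1\mid B$ and $m_2\mid h'$. Take $k_0=m_2u$, and let $B_0$ be the least element of $\mathcal B$ divisible by $m_1$.

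Put $\rho_\ell=\rho(\tau_\ell)$, and define the size of $\ell$ as $\langle\tau_\ell\rangle$. Passing from $\tau_\ell$ to the member indexed by $(B',h)$ multiplies both $\rho$ and the size by $\lambda=|B'||h|^{r+1}$, where $r\ge1$ is the number of nonzero coordinates of $k_0$. So $\lambda\ge1$, and uniformly in $\ell$,
$$\sum_{B',h}\lambda^{-3/4}\le\sum_{B'}|B'|^{-3/4}\sum_{h\ne0}|h|^{-3/2}\ll1.\tag{6}$$

Let $Q$ be large. In the rest of this section, sums run over reduced pairs, reduced triples or lines of size at most $Q$. We have
$$A:=\sum_{(B,k)}\frac1{\Pi(k)}\asymp(\log Q)^d .$$
For the lower bound, take $k_1\equiv1\pmod b$ and all $H_i\le Q^{1/(d+1)}$. By (5),
$$\mathbb E\sum_\ell F(\rho_\ell)\le A\,I(F).\tag{7}$$

Given $0<T_0\le T\le T_1$, define
$$W(x)=\min(T,1/x)\,\mathbf 1_{\{x\le1/T_0\}},\qquad Y_\ell=\sum_{\tau\in\ell}W(\rho(\tau)),\qquad S=\sum_{\ell:\ \rho_\ell\ge1/T_1}Y_\ell .$$
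Then $I:=I(W)\asymp1+\log(T/T_0)$.

**Lemma 7.** We have
$$0\le AI-\mathbb ES\ll A(T/T_1)^{1/4},\qquad\operatorname{Var}S\ll A^2I\,(T/T_1)^{1/4}+AT_1,$$
and
$$S\ll\sum_{1/T_1\le\rho_\ell\le1/T_0}1/\rho_\ell .\tag{8}$$

*Proof.* By (6), $Y_\ell\ll1/\rho_\ell$ and $Y_\ell\ll T^{1/4}\rho_\ell^{-3/4}$. Also $Y_\ell=0$ if $\rho_\ell>1/T_0$. This gives (8).

By (5), $\mathbb E\sum_\ell Y_\ell=AI$. By (7), the lines omitted from $S$ contribute
$$\ll AT^{1/4}\int_{|x|<1/T_1}|x|^{-3/4}dx\ll A(T/T_1)^{1/4}$$
to this expectation. This proves the first claim.

Lemma 6 gives $\mathbb E\sum_{\ell\ne\ell'}Y_\ell Y_{\ell'}\le(AI)^2$. By (7), the diagonal part of $\mathbb ES^2$ is $\ll A\int_{|x|\ge1/T_1}|x|^{-2}dx\ll AT_1$. Hence
$$\operatorname{Var}S\le(AI)^2-(\mathbb ES)^2+O(AT_1)\le2AI\,(AI-\mathbb ES)+O(AT_1).\qquad∎$$

## 6. Proof of Theorem 1

Write $\Lambda=\log N$.

### The upper tail in (b)

Let $\Sigma(L)$ be the sum in Corollary 4, and let $\Sigma_0(L)$ be its part over reduced triples. Both are $R^s$-periodic in $L$.

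Take $Q=N^3$, $T_0=2^{-d}$ and $T=T_1=y\Lambda^d$. By (7), outside an event of probability $O(1/y)$ no line of size at most $Q$ has $\rho_\ell<1/T$. In that case $\Sigma_0=S$.

We have $AI\ll\Lambda^d(\log y+\log\Lambda)$. So $AI\le T/2$ if $y\ge C\log\Lambda$ with $C$ large. Lemma 7 then gives $\mathbb ES\le T/2$ and $\operatorname{Var}S\ll AT$. By Chebyshev's inequality,
$$\mathbb P(\Sigma_0>y\Lambda^d)\ll1/y\qquad(y\ge C\log\Lambda).\tag{9}$$

Every $k\ne0$ can be written as $gk'$, where $g$ is a monic (or positive) divisor of a power of $b$ and $\gcd(k_1',\dots,k_s',b)=1$. Since $\Pi(gk')\ge|g|\Pi(k')$,
$$\Sigma(L)\le\sum_g|g|^{-1}\Sigma_0(gL).$$
Each $gL$ is uniform on $\mathbb T^s$, and $\sum_g|g|^{-1/2}<\infty$. Apply (9) to $\Sigma_0(gL)$ with $y|g|^{1/2}$ in place of $y$, and take a union bound over $g$. This gives $\Sigma\ll y\Lambda^d$ outside an event of probability $O(1/y)$. Corollary 4 and a rescaling of $y$ finish the proof.

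### The lower tail in (b)

Take $\epsilon=1/20$ and
$$Q=\sqrt N,\qquad T_0=\Lambda^{d-3\epsilon},\qquad T=\Lambda^{d-2\epsilon},\qquad T_1=\Lambda^{d-\epsilon}.$$
Let $\mathcal L$ be the random set of lines of size at most $Q$ with $1/T_1\le\rho_\ell\le1/T_0$. We show that three events each hold with high probability.

First, Lemma 7 gives $\mathbb ES\asymp\Lambda^d\log\Lambda$ and $\operatorname{Var}S\ll\Lambda^{2d-\epsilon/4}\log\Lambda$. By Chebyshev's inequality and (8),
$$\sum_{\ell\in\mathcal L}1/\rho_\ell\gg\Lambda^d\log\Lambda$$
outside an event of probability $O(\Lambda^{-\epsilon/4})$.

Second, (7) gives $\mathbb E\,\#\mathcal L\ll\Lambda^{3\epsilon}$. So $\#\mathcal L\le\Lambda^{1/5}$ outside an event of probability $O(\Lambda^{-\epsilon})$.

Third, call two pairs of size at most $Q$ *close* if their values of at least one of $\log H_1,\dots,\log H_d,\log H$ differ by at most $\Lambda^{1/2}$. For fixed $(B,k)$, the sum of $1/\Pi(k')$ over close pairs $(B',k')$ is $O(\Lambda^{d-1/2})$. Indeed, one of the $d$ summation variables is confined to a logarithmic range of length $O(\Lambda^{1/2})$; in the case of $\log H$, fix all variables except $k_1'$. By Lemma 6, the probability that two distinct lines of $\mathcal L$ have close least triples is
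$$\ll\Lambda^{2d-1/2}/T_0^2=\Lambda^{-1/5}.$$

Outside these three exceptional events, apply Proposition 5 to the triples $\tau_\ell$, $\ell\in\mathcal L$, with $w_\ell=1/\rho_\ell$. We have $w_\ell H\le T_1Q\le N$ and $J\le\Lambda^{1/5}$. The values of $\log H_i$ are separated by $\Lambda^{1/2}$ for $i\ge1$, and by $\Lambda^{1/2}-O(\log\Lambda)$ for $i=0$. So the hypotheses hold for large $N$, and $\Delta(N)\gg\Lambda^d\log\Lambda$.

### Part (c)

Put $N_n=\lceil\exp(\exp n)\rceil$. The lower-tail probabilities are summable along $N_n$. The Borel–Cantelli lemma and the monotonicity of $\Delta$ give the lower bound.

By the upper tail, the events $\Delta(N)\le C\Lambda^d\log\Lambda$ have probability tending to $1$. So almost surely infinitely many of them occur, which gives the upper bound.

### Part (a), convergence

If $\sum1/\varphi(n)<\infty$, then $\varphi(n)/n\to\infty$ by monotonicity. For fixed $\delta>0$ and large $n$, we may therefore apply the upper tail at $N_{n+1}$ with $y=\delta\varphi(n)$. By Borel–Cantelli, almost surely, for all large $n$ and all $N_n\le N\le N_{n+1}$,
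$$ND_N\le\delta\varphi(n)(\log N_{n+1})^d\ll\delta\,(\log N)^d\varphi(\log\log N).$$
Let $\delta\to0$ along a sequence.

### Part (a), divergence

Let $V(Q,T)$ count the lines of size at most $Q$ with $\rho_\ell\le1/T$. For large $Q$ and all $T>0$,
$$\mathbb EV(Q,T)\asymp(\log Q)^d/T.\tag{10}$$
The upper bound is (7). For the lower bound, use Lemma 7 with $T_0=T$ and $T_1=CT$, where $C$ is a large constant. Then $\mathbb ES\gg A$, while $S\ll T\,V(Q,T)$ by (8).

Fix a large integer $\kappa$ and put $Q_n=\exp(\kappa^n)$. By monotonicity, $\sum1/\varphi(\kappa n)=\infty$. Define
$$\psi(n)=\varphi(\kappa n)\sum_{i=1}^n\frac1{\varphi(\kappa i)},\qquad T_n=\kappa^{nd}\psi(n).$$
Then $\psi(n)\ge1$ and $\psi(n)/\varphi(\kappa n)\to\infty$. By the Abel–Dini theorem, $\sum1/\psi(n)=\infty$. This sum still diverges over $\mathcal N=\{n\ge2:\psi(n)\le2^n\}$.

Put $V_n=V(Q_n,T_n)-V(Q_{n-1},T_n)$. If $\kappa$ is large enough, (10) gives $\mathbb EV_n\asymp1/\psi(n)$. Different $V_n$ count different lines. So Lemma 6 shows that any finite sum $V$ of distinct $V_n$ satisfies
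$$\mathbb EV^2\le\mathbb EV+O\big((\mathbb EV)^2\big).$$
Hence $\mathbb P(V>0)\ge(\mathbb EV)^2/\mathbb EV^2\gg1$ whenever $\mathbb EV\ge1$. Every tail of $\mathcal N$ contains a finite set with $\mathbb EV\ge1$. So, with positive probability, $V_n>0$ for infinitely many $n\in\mathcal N$.

Let $E\subset\mathbb T^s$ be the set of $L$ with the following property: for some $C=C(L)$ and infinitely many $n\in\mathcal N$, there is a triple, not necessarily reduced, with
$$\langle\tau\rangle\le CQ_n,\qquad\rho(\tau)\le C/T_n.$$
We have shown that $E$ has positive measure.

The set $E$ is invariant under $L\mapsto L+r/g$ for $r\in R^s$ and $0\ne g\in R$. Indeed, replacing $(B,k,P)$ by $(B,gk,gP+Bk\cdot r)$ multiplies the size and $\rho$ by at most $|g|^{s+1}$. A measurable set invariant under a dense group of translations has measure $0$ or $1$. So $E$ has full measure.

For $L\in E$ with irrational coordinates, apply Proposition 5 with $J=1$, $w=T_n/C$ and $N=\lceil Q_n^2\rceil$. This is allowed for large $n$, since $wH\le T_nQ_n\le N$. As $\log\log N\le\kappa n$, we obtain, along infinitely many $n$,
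$$\frac{\Delta(N)}{(\log N)^d\varphi(\log\log N)}\gg_L\frac{\psi(n)}{\varphi(\kappa n)}\to\infty .$$
The denominator on the left is nondecreasing in $N$. So the limsup is also infinite with $ND_N$ in place of $\Delta(N)$. ∎

## 7. Proof of Theorem 2

Put $\gamma=\omega/(\omega+1)$ and $\Omega(a)=2^{M-\bar a}Z(a)$ for $\bar a\le M$. Let $\epsilon_0>0$ be a small constant and let $N$ be large. For $2\le Y\le N^{\epsilon_0}$, call $a$ **heavy** if $\Omega(a)\ge N^\gamma/Y$. We prove:

> Every heavy $a$ has $\Omega(a)\ll N^\gamma$, and there are $O((\log Y)^{1+s+2t})$ heavy $a$.

Summing dyadically over $Y$ then gives
$$\sum_{\bar a\le M}\Omega(a)\ll M^{d+1}N^{\gamma-\epsilon_0}+N^\gamma\sum_{j\ge1}j^{1+s+2t}2^{-j}\ll N^\gamma,$$
and Proposition 3 yields the upper bound of the theorem.

Write $x\lesssim x'$ for $x\le Y^Cx'$, where $C$ is a constant independent of $\epsilon_0$.

Fix a heavy $a$. Put $N_0=N2^{-a_0}$, $K_i=2^{a_i+1}$ and $\mathcal K=\{k\in R^s:|k_i|\le K_i\}$. Let $B$ be the largest element of $\mathcal B$ with $H_{s+j}\le2^{a_{s+j}+1}$ for all $j$. With $\delta=Z(a)/\#\mathcal K$, we have
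$$\Omega(a)\asymp N_0\delta/|B|.$$

The points of $B^{-1}R/R$ are $1/|B|$-separated, and $|B|\ll N_0$. So each $k$ occurs in $O(1)$ counted frequencies, and $\delta\ll1$. Heaviness now forces $N_0/|B|\gg N^{\gamma-\epsilon_0}$. Consequently the counted frequencies, together with the zero frequency, have pairwise distinct $k$.

**Step 1: a witness.** There is a frequency $(k,\eta)$ with
$$0<|k|\ll1/\delta,\qquad B\eta=0,\qquad\|k\cdot L+\eta\|\le4/N_0.$$
Indeed, let $C$ be a large constant. If $\max_{1\le i\le s}K_i\le C/\delta$, any counted frequency will do. Otherwise cut $\mathcal K$ into at most $Z(a)$ pieces of diameter at most $C/\delta$. Two of the $Z(a)+1$ frequencies have $k$ in the same piece, and we take their difference. We call $(k,\eta)$ the *witness* of $a$.

By (1),
$$c\,(|B(\eta)||k|)^{-\omega}\le\|B(\eta)k\cdot L\|\le4|B(\eta)|/N_0.$$
Hence $|B(\eta)|\gg N_0^{1-\gamma}\delta^\gamma$, and so
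$$\Omega(a)\ll N^\gamma\cdot2^{-\gamma a_0}\cdot\delta^{1-\gamma}\cdot\frac{|B(\eta)|}{|B|}\ll N^\gamma .$$
Since $a$ is heavy, we also obtain
$$2^{a_0}\lesssim1,\qquad1/\delta\lesssim1,\qquad|B|/|B(\eta)|\lesssim1,\qquad|B|\lesssim N^{1-\gamma}.\tag{11}$$

**Step 2: $K_i\lesssim1$ for $1\le i\le s$.** Put $\alpha=BL_i$ and $\epsilon=4|B|/N_0\lesssim N^{-\gamma}$. Fixing the other coordinates of $k$ suitably gives a set $\mathcal A\subset\{h\in R:|h|\le K_i\}$ with $\#\mathcal A\gg\delta K_i$ and
$$\|(h-h')\alpha\|\le\epsilon\qquad(h,h'\in\mathcal A).$$
If $K_i\ll1/\delta$, we are done. Otherwise two elements of $\mathcal A$ differ by some $h_0$ with $0<|h_0|\ll1/\delta$.

Put $\beta=\|h_0\alpha\|\le\epsilon$. By (1), (11) and the identity $(1-\gamma)\omega=\gamma$, we have $N^{-\gamma}\lesssim\beta$. So we can choose $g\in R$ with $\epsilon/\beta<|g|\lesssim1$.

Let $V=C/\delta$ with a large constant $C$. For $j\in R$ with $0<|j|\le2V$, we have $|jg|\beta\lesssim N^{-\gamma}$, so $|jg|\beta<1/2$ when $\epsilon_0$ is small. Thus
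$$\|jgh_0\alpha\|=|jg|\beta>\epsilon.$$
It follows that the translates $\mathcal A+jgh_0$ with $|j|\le V$ are pairwise disjoint. If $K_i\ge V|gh_0|$, they all lie in $\{|h|\le2K_i\}$. This gives $V\delta K_i\ll K_i$, which is false for $C$ large. Hence $K_i<V|gh_0|\lesssim1$.

So each of $a_0,\dots,a_s$ takes only $O(\log Y)$ values on heavy shapes.

**Step 3: the Halton exponents.** Assume $t\ge1$. By (11), every witness satisfies
$$|k|\lesssim1,\qquad\|\theta\|\lesssim1/N,\qquad|B(\eta)|\lesssim N^{1-\gamma},$$
and its shape satisfies $a_{s+j}=l_j(\eta)\log_2|b_j|+O(\log Y)$. It therefore suffices to show that each $l_j$ takes $O(\log Y)$ values on witnesses.

Split the witnesses into $O(1)$ classes, within each of which every $|b_j|^{l_j(\eta)}$ varies by a factor at most $N^{\gamma/(2t)}$. The $\eta$ in one class then have a common denominator $B^*$ with $|B^*|\lesssim N^{1-\gamma/2}$.

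Take witnesses $(k^{(\nu)},\eta^{(\nu)})$, $1\le\nu\le r$, in one class, with distinct positive values of $l_j$. Trivially $r\ll\log N$. Suppose that $\sum c_\nu k^{(\nu)}=0$ with $c_\nu\in\{0,\pm1\}$ not all zero. Then $\eta=\sum c_\nu\eta^{(\nu)}$ is nonzero, because the term with the largest $l_j$ cannot cancel. Therefore
$$\frac1{|B^*|}\le\|\eta\|=\Big\|\sum c_\nu\theta(k^{(\nu)},\eta^{(\nu)})\Big\|\lesssim\frac{\log N}N .$$
This is false for small $\epsilon_0$ and large $N$.

So the $2^r$ subset sums of the $k^{(\nu)}$ are distinct. This gives $2^r\ll(rY^C)^s$, and hence $r\ll\log Y$. The upper bound in Theorem 2 is proved.

**Sharpness.** Work in the digital setting with $t\ge1$. Suppose that $\|BL_1\|\le|B|^{-s}$ for infinitely many powers $B$ of $b_1$. Apply Proposition 5 with $J=1$, $k=(1,0,\dots,0)$, $w=|B|^s$ and $N=|B|^{s+1}$. This gives $\Delta(N)\gg N^{s/(s+1)}$, so $ND_N\gg N^{s/(s+1)}$ infinitely often. It remains to find such an $L$ satisfying (1) with $\omega=s$.

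For $s=1$, use the folded series $F(X)=\sum_{n\ge1}X^{1-2^n}$ (cf. [PS]). Its $n\times n$ Hankel matrix has $(i,j)$ entry $1$ if $i+j$ is a power of $2$, and $0$ otherwise. If $2^r\le n<2^{r+1}$, each row or column of index at least $2^r$ contains a single $1$. Expanding along these reduces the determinant, up to sign, to the one of order $2^{r+1}-n-1$. By induction, all these determinants are $\pm1$.

The Hankel matrix of order $n$ is nonsingular exactly when $n$ is the degree of a convergent denominator (see [H2]). So all partial quotients of $F$ have degree $1$. Those of $L=F(b_1)$ then have degree $\deg b_1$, so $L$ is badly approximable. Finally, $\|BL\|\le1/|B|$ for $B=b_1^{2^n-1}$.

If $s+1$ is a power of the characteristic, use Mahler's series $f=\sum_{n\ge0}b_1^{-(s+1)^n}$. It satisfies $f^{s+1}=f-1/b_1$, and $\|Bf\|=|B|^{-s}$ for $B=b_1^{(s+1)^n}$. Hence $f$ is irrational, and by Liouville's inequality [Ma] its degree is exactly $s+1$. For $k\ne0$ and $P$ the polynomial part of $\sum k_if^i$, the element $b_1^s(\sum k_if^i-P)$ is nonzero and integral over $R$. Its norm has absolute value at least $1$, and its other $s$ conjugates are $O(|k|)$. So $L=(f,\dots,f^s)$ satisfies (1) with $\omega=s$. ∎
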